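# Exact level spacing distributions of critical band matrix ensembles for three symmetry classes at arbitrary coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider orthogonal, unitary, and symplectic ensembles of critical power-law band matrices whose sites are the eigenphases of a circular ensemble. The unitary case is the Moshe-Neuberger-Shapiro model. We show that the other two are also exactly solvable, and prove that their local spectra have stationary limits for every bandwidth. All three level spacing distributions follow from one pair of nonlinear differential equations, in which the symmetry enters through a single coefficient. They interpolate between the Wigner-Dyson and Poisson laws. We obtain the level compressibility, and the rate and amplitude of the exponential tail, as explicit integrals. Nishigaki's Painlevé VI distributions are recovered at weak coupling, with a fourth-order error at fixed spacing.

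## I. INTRODUCTION

The energy levels of a disordered conductor follow the Wigner-Dyson statistics in the metallic phase and the Poisson statistics in the insulating phase. At the Anderson transition they follow a third, critical statistics [1]. Its level spacing distribution function (LSDF) behaves as $P_\beta(s)\propto s^\beta$ for small $s$, where $\beta=1,2,4$ is the Dyson index, and as $e^{-\kappa s}$ for large $s$. Its number variance grows linearly, with a slope $\chi$ called the level compressibility.

Nishigaki [2] gave analytic LSDFs of this hybrid type for all three classes. He started from the kernel

$$K_a(s)=\frac a\pi\,\frac{\sin\pi s}{\sinh as}\tag{1}$$

of ensembles with log-squared potentials [3], and reduced its resolvent to a Painlevé VI equation by the method of Tracy and Widom [4]. The result fits three-dimensional Anderson data well, but has two restrictions. First, it neglects terms of order $e^{-\pi^2/a}$, and for large $a$ the ensembles crystallize instead of becoming Poissonian. Second, the passage to $\beta=1,4$ assumes that a manipulation based on $(1-K)K=0$ survives the large-$N$ limit, although the kernel (1) is not a projection.

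The link between Eq. (1) and multifractal eigenstates runs through the critical power-law band matrices [5,6], whose level statistics are known from expansions at large and small bandwidth [7]. For $\beta=2$, Moshe, Neuberger, and Shapiro (MNS) found a version that is solvable at every bandwidth [8]. Its bulk limit has been proved [9]. Its gap probability obeys the equation of Its, Izergin, Korepin, and Slavnov (IIKS) [10], studied further in Ref. [11].

For $\beta=1,4$, Kravtsov and Tsvelik conjectured a weak-coupling two-level function [12]. García-García and Verbaarschot extended the MNS model to $\beta=1$ by averaging over the orthogonal group, but could not obtain its correlation functions because that group integral is unknown [13]. We know of no earlier exact LSDF for a critical band ensemble with $\beta=1$ or $4$.

In this paper we average over the *circular ensemble* of the given class instead of its group. This preserves the band structure and makes all three classes solvable, with no small parameter and no unproved interchange of limits. The new results are those for $\beta=1,4$. We include the known unitary case so that the formulas can be compared.

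Section II defines the ensembles and states their bulk limit. Section III derives the LSDFs and their asymptotics. Section IV compares them with Ref. [2]. The bulk limit is proved in the Appendix.

## II. CRITICAL BAND ENSEMBLES

We use the following constants:

| $\beta$ | $\nu$ | $m$ | $d$ |
|---|---|---|---|
| 1 | $-1$ | 2 | 1 |
| 2 | $0$ | 1 | 1 |
| 4 | $1$ | 2 | 2 |

Let $H$ be an $N\times N$ real symmetric, complex Hermitian, or quaternion self-dual matrix. For $\beta=1$ we take $N$ even. Quaternion matrices and their traces are taken in the $2N$-dimensional complex representation. Let $dS$ be the circular orthogonal, unitary, or symplectic ensemble of the same size. For $b>0$ we define the joint weight

$$\exp\left\{-\frac{\omega\tanh\omega}{m}\left(\operatorname{tr}H^2+\frac{\operatorname{tr}[H,S][H,S]^\dagger}{4\sinh^2\omega}\right)\right\}dH\,dS,\qquad \omega=\frac{\pi b}{N}.\tag{2}$$

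The prefactor in the exponent only fixes the unit of energy.

The matrix $S$ is diagonalized by a transformation that preserves the class of $H$ [14]. Write its eigenvalues as $e^{2\pi ir_j/N}$. Given $S$, the entries of $H$ in this basis are Gaussian and independent up to symmetry, with

$$\langle|H_{ij}|^2\rangle\propto\left[1+\frac{\sin^2(\pi(r_i-r_j)/N)}{\sinh^2(\pi b/N)}\right]^{-1}\qquad(i\ne j).\tag{3}$$

This is the critical profile of bandwidth $b$ on a ring. As in the MNS model, the sites $r_j$ are themselves random.

### A. Joint densities of levels

Introduce the Mehler operator

$$Q=e^{-(-\partial^2+\omega^2x^2)/2},\qquad Q(x,y)\propto\exp\left\{-\frac{\omega\,[(x^2+y^2)\cosh\omega-2xy]}{2\sinh\omega}\right\}.$$

The exponent of Eq. (2) equals

$$-\frac{\omega}{m\sinh2\omega}\operatorname{tr}\left(H^2\cosh2\omega-HSHS^{-1}\right).\tag{4}$$

For $\beta=2$ we use the Harish-Chandra–Itzykson–Zuber formula [14],

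$$\int dU\,e^{t\operatorname{tr}UXU^{-1}Y}\propto\frac{\det e^{tx_iy_j}}{\Delta(x)\Delta(y)},\tag{5}$$

where $\Delta$ is the Vandermonde determinant. It gives the joint density $\mathcal P_2\propto\det Q^2(x_i,x_j)$, with $Q^2$ the operator square.

For $\beta=1,4$, let $X^R$ denote the transpose or the quaternion dual. Then $S=U^RU$ with $U$ Haar distributed on $U(dN)$. With $M=UHU^{-1}$ we have $\operatorname{tr}HSHS^{-1}=\operatorname{tr}MM^R$. The orthogonal projection of $M$ onto the class of $H$ is $(M+M^R)/2$. Completing the square therefore shows that the exponential of Eq. (4) is proportional to

$$\int_{Y=Y^\dagger=Y^R}dY\exp\left\{-\frac{\omega}{2\sinh\omega}\operatorname{tr}\left[(M^2+Y^2)\cosh\omega-2MY\right]\right\}.$$

The remaining average is over the full unitary group, as in the crossover ensembles of Pandey and Mehta [15]. We apply Eq. (5), in its confluent form when $\beta=4$. Its denominator cancels the Jacobians $|\Delta(x)|^\beta|\Delta(y)|^\beta$, leaving for ordered $x_i$

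$$\mathcal P_1\propto\int_{y_1<\dots<y_N}\det Q(x_i,y_j)\,dy,\qquad
\mathcal P_4\propto\int\det\left[\begin{pmatrix}Q&\partial_yQ\\ \partial_xQ&\partial_x\partial_yQ\end{pmatrix}(x_i,y_j)\right]dy.\tag{6}$$

These describe nonintersecting paths with two free or two paired ends. Their closest discrete relative is the free boundary Schur process [16].

### B. Bulk limit

For real $\mu$ define

$$\ell(k)=k^{2\nu}e^{\mu-k^2},\qquad n=\frac{\ell}{1+\ell},\qquad K(x)=\int n(k)e^{ikx}\frac{dk}{2\pi},\qquad p(\mu)=\int\ln(1+\ell)\frac{dk}{2\pi}.\tag{7}$$

A dot will denote $\partial_\mu$, so that $K(0)=\dot p$. Put

$$\rho=\dot p/d,\qquad I(x)=\int_0^xK,\qquad \epsilon(x)=\tfrac12\operatorname{sgn}x.$$

We also write $\epsilon$ for convolution with $\epsilon(x)$, and $(\Phi,\Psi)=\int\Phi\Psi$. For a bounded function $f$ supported in a compact interval $J$, define a kernel $A$ and a bilinear form $B_f$ by

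$$\begin{array}{lll}
\beta=1:&A(x,y)=-I(x-y),&B_f(\Phi,\Psi)=\int f(\Phi'\Psi-\Phi\Psi')-(f\Phi',\epsilon f\Psi'),\\[2pt]
\beta=2:&A(x,y)=K(x-y),&B_f(\Phi,\Psi)=\int f\Phi\Psi,\\[2pt]
\beta=4:&A(x,y)=I(x-y),&B_f(\Phi,\Psi)=\frac12\int f(\Phi\Psi'-\Phi'\Psi).
\end{array}\tag{8}$$

Let $\mathcal K_f\Psi(x)=B_f(A(x,\cdot),\Psi)$, acting on the Sobolev space $H^1(J)$.

**Theorem 1.** *Fix $b>0$ and $\eta\in\mathbb R$. Let $\mu_0$ be the unique solution of*

$$\int_{-\infty}^\infty\rho(\mu_0-y^2)\,dy=\pi b,\tag{9}$$

*and set $\mu=\mu_0-\eta^2$. As $N\to\infty$, the shifted levels $x_i-\eta/\omega$ of the ensemble (2) converge to a stationary point process of density $\rho(\mu)$. For $0\le f\le1$,*

$$\Big\langle\prod_i\left[1-f(x_i-\eta/\omega)\right]\Big\rangle\longrightarrow\det(1-\mathcal K_f)^{1/m}.\tag{10}$$

*All moments of local level counts converge as well.*

Kramers pairs are counted once. Each real $\mu$ occurs at the band center $\eta=0$ for exactly one $b$.

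## III. LEVEL SPACING DISTRIBUTIONS

Let $E_\beta(x)$ be the limiting probability that an interval of length $x$ is empty. The unfolded LSDF is

$$P_\beta(s)=\rho^{-2}E_\beta''(s/\rho).\tag{11}$$

### A. Reduction to a scalar kernel

Take $J=[-t,t]$ with $t=x/2$, and $f=1_J$. Let $D_\pm(x)$ be the determinants of $1-K$ on the even and odd functions on $J$. They are positive because $0\le n<1$ almost everywhere.

Define $K^\sharp\Psi(y)=\int_JI(y-y')\Psi'(y')\,dy'$. Since $(K^\sharp\Psi)'=K\Psi'$, cyclicity of the determinant shows that $\det(1-K^\sharp)$ is $D_-$ on even functions and $D_+$ on odd functions. Integration by parts shows that $K^\sharp-K$ has rank at most one in each parity.

For $\beta=4$, Eq. (8) gives $\mathcal K_f=(K+K^\sharp)/2$. A determinant is affine along a rank-one perturbation, so each parity contributes $(D_++D_-)/2$.

For $\beta=1$, we have $\epsilon f\Psi'=\Psi-\frac12[\Psi(t)+\Psi(-t)]$ on $J$. Hence

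$$B_f(\Phi,\Psi)=-\int_J\Phi\Psi'+\tfrac12[\Psi(t)+\Psi(-t)][\Phi(t)-\Phi(-t)].$$

Thus $\mathcal K_f=K$ on even functions and $\mathcal K_f=K^\sharp$ on odd functions, and each parity contributes $D_+$. Equation (10) becomes

$$E_1=D_+,\qquad E_2=D_+D_-,\qquad E_4=\tfrac12(D_++D_-).\tag{12}$$

These have the form of the classical relations [14], but each class has its own kernel (7).

### B. Differential equations

Let $\mathcal R$ be the kernel of $K(1-K)^{-1}$ on $J$. Put

$$R=\mathcal R(t,t),\qquad\tilde R=\mathcal R(t,-t),\qquad\phi(k)=[(1-K)^{-1}e^{ik\,\cdot}](t).$$

By reflection, the last function takes the value $\bar\phi$ at $-t$. We use the identities of Ref. [4],

$$\partial_tK=K\big(|t\rangle\langle t|+|{-t}\rangle\langle-t|\big),\qquad[\partial,K]=K\big(|{-t}\rangle\langle-t|-|t\rangle\langle t|\big).$$

With a prime denoting $\partial_x=\frac12\partial_t$, they give

$$(\ln D_\pm)'=-\tfrac12(R\pm\tilde R),\qquad R'=\tilde R^2,\qquad\phi'=\tfrac{ik}2\phi+\tilde R\bar\phi.\tag{13}$$

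Writing $\phi^2=X+iY$, we find

$$X'=-kY+2\tilde R|\phi|^2,\qquad Y'=kX,\qquad Y|_{x=0}=0.\tag{14}$$

Under an even variation $\delta n$, the resolvent changes by $(1-K)^{-1}\delta K(1-K)^{-1}$. Therefore

$$\delta\tilde R=\int\delta n\,X\,\frac{dk}{2\pi},\qquad\delta R=\int\delta n\,|\phi|^2\frac{dk}{2\pi}.$$

We apply this to two variations. One is $\delta n=\dot n$. The other is the dilation $\delta n=-k\partial_kn$, for which $\delta\tilde R=(x\tilde R)'$. Equation (7) relates them:

$$-k\,\partial_kn=2(k^2-\nu)\,\dot n.$$

Write $\{F\}=\int\dot nF\,dk/2\pi$ and $u=\int_0^x\tilde R=\ln(D_-/D_+)$. Then

$$\{X\}=\dot u',\qquad\{|\phi|^2\}=\dot R,\qquad\{k^2X\}=\nu\dot u'+\tfrac12(xu')'.$$

The second of Eqs. (14) integrates to $\{kY\}=\nu\dot u+xu'/2$. Substituting this into the first closes the system, and we arrive at the main result.

**Theorem 2.** *For every $\mu$, the LSDFs are given by Eq. (11) and*

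$$E_1=e^{-\frac12\int_0^xR-\frac u2},\qquad E_2=e^{-\int_0^xR},\qquad E_4=e^{-\frac12\int_0^xR}\cosh\frac u2,\tag{15}$$

*where $u(x,\mu)$ and $R(x,\mu)$ solve*

$$\boxed{\ \dot u''+\nu\,\dot u+\frac x2\,u'=2u'\dot R,\qquad R'=(u')^2\ }\tag{16}$$

*with $u=0$ and $u'=R=\dot p(\mu)$ at $x=0$. They form the only smooth solution that is real analytic in $x\ge0$ and whose Taylor coefficients at $x=0$ vanish as $\mu\to-\infty$.*

It remains to check the last sentence. The kernel $K$ is entire, so $D_\pm$ are entire and $u,R$ are analytic for $x\geq0$. Their Taylor coefficients are polynomials without constant term in the moments of $n$, and these moments vanish as $\mu\to-\infty$. Conversely, Eqs. (16) express the $\mu$ derivative of each new coefficient of $u$, and each new coefficient of $R$, through earlier coefficients. The condition at $-\infty$ fixes every integration constant.

For $\nu=0$, Eqs. (16) reduce to the IIKS equation. The term $\nu\dot u$ accounts for the orthogonal and symplectic symmetries.

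### C. Small spacings and compressibility

Let $\overline{k^j}=\int k^jn\,dk\big/\int n\,dk$. The Fredholm expansions of $D_\pm$ begin

$$\begin{aligned}
D_+&=1-\tfrac12[\dot p\,x+I(x)]+\frac{\dot p^2\big(\overline{k^4}-\overline{k^2}^{\,2}\big)}{720}x^6+O(x^8),\\
D_-&=1-\tfrac12[\dot p\,x-I(x)]+O(x^{10}).
\end{aligned}$$

Hence, as $s\to0$,

$$P_1\simeq\frac{\overline{k^2}}{2\dot p^2}\,s,\qquad P_2\simeq\frac{\overline{k^2}}{\dot p^2}\,s^2,\qquad P_4\simeq\frac{4\big(\overline{k^4}-\overline{k^2}^{\,2}\big)}{3\dot p^4}\,s^4.\tag{17}$$

Expanding Eq. (10) to second order in $f$ gives the two-level density $\rho^2-Y_2(x)$, where

$$Y_2=K^2-K'(I-\epsilon),\qquad K^2,\qquad\tfrac14(K^2-K'I)$$

for $\beta=1,2,4$ respectively. Integration by parts gives $\int Y_2=2\int K^2-\dot p$, $\int K^2$, and $\frac12\int K^2$. Since $\dot n=n(1-n)$, we have $\dot p-\int K^2=\ddot p$. The compressibility is therefore

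$$\chi=1-\frac1\rho\int Y_2=\frac md\,\frac{\ddot p}{\dot p}.\tag{18}$$

### D. Large spacings

We convert $D_\pm$ into determinants on the complementary half-line. The idea goes back to Dyson, and the operator argument follows the proofs of the Borodin-Okounkov identity [17]. Define

$$\lambda_+(k)=\frac1{2\pi i}\int\frac{\ln[1+\ell(q)]}{q-k}\,dq,\qquad h(x)=\int_{\operatorname{Im}k=1}\ell(k)\,e^{-2\lambda_+(k)+ikx}\frac{dk}{2\pi}.$$

Let $F_x$ have kernel $h(x+y+y')$ on $L^2(0,\infty)$.

In the upper half-plane $\operatorname{Re}\lambda_+\ge0$, because it is a Poisson integral of a nonnegative function. Moving the contour to $\operatorname{Im}k=\max(1,x/2)$ gives $|h^{(j)}(x)|\le C_je^\mu(1+x)^{j+2}e^{-x^2/4}$ for $x\ge0$. Consequently the trace norms satisfy

$$\|\partial_x^jF_x\|_1\le C_j'\,e^{\mu-x^2/5}.\tag{19}$$

The $\mu$ derivatives obey such bounds locally uniformly in $\mu$.

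We claim that

$$D_\pm(x)=e^{-px/2}\,\frac{\det(1\pm F_x)}{\det(1\pm F_0)},\tag{20}$$

with both signs for $\beta=2,4$ and with the upper sign for $\beta=1$.

First let $\beta=2,4$. For a symbol $g$, let $W(g)$ and $\mathsf H(g)$ be the Wiener-Hopf and Hankel operators on $L^2(0,\infty)$. For even $g$, the operator $M_\pm(g)=W(g)\pm\mathsf H(g)$ is the convolution restricted to one parity, so $M_\pm(1/g)=M_\pm(g)^{-1}$. Factor $g=1+\ell=g_+g_-$, with $g_\pm=e^{\lambda_\pm}$ and $\lambda_-(k)=\lambda_+(-k)$, and put

$$Z=W(g_+)M_\pm(1/g)W(g_-).$$

Since $W(g)=W(g_-)W(g_+)$, we have

$$Z^{-1}=1\pm\mathsf H(\ell g_-^{-2})=1\pm F_0.$$

By Jacobi's complementary minor identity, the determinant of $Z$ compressed to $[0,t]$ is $\det(1\pm F_x)/\det(1\pm F_0)$. On the other hand, $W(g_\pm)$ are triangular and $1/g=1-n$. With $W_t$ denoting the compression of $W$, the same determinant therefore equals

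$$D_\pm\det\left(e^{W_t(\lambda_-)}e^{W_t(\lambda_+)}\right)=D_\pm e^{pt}.$$

The last step holds because the two exponents are Hilbert-Schmidt and their sum has trace $pt$. This proves Eq. (20).

For $\beta=1$, apply the same argument to $\ell_\delta=e^{\mu-k^2}/(k^2+\delta^2)$. Moving the contour of $h$ from the real axis to $\operatorname{Im}k=1$ now crosses a pole at $i\delta$. The Poisson formula gives $2\lambda_+(i\delta)=\mu-2\ln2\delta+o(1)$ as $\delta\to0$, so the pole contributes $2\delta e^{-\delta x}[1+o(1)]$.

Up to $o(1)$ in trace norm, the Hankel operator is thus $F_x+\Pi_\delta$, where $\Pi_\delta$ projects onto $\sqrt{2\delta}\,e^{-\delta y}$. Since $\Pi_\delta\to0$ strongly,

$$\det(1+F_x+\Pi_\delta)=2\det\left(1+F_x-\tfrac12\Pi_\delta F_x\right)\longrightarrow2\det(1+F_x).$$

Also $n_\delta\to n$ in $L^1$, so $D_+$ converges. We obtain $D_+e^{px/2}\det(1+F_0)=\det(1+F_x)$. The right side tends to 1 as $x\to\infty$. Hence $\det(1+F_0)>0$, and the claim follows.

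Equations (19) and (20) give the differentiable expansion

$$\ln D_\pm=-\tfrac12px+c_\pm(\mu)+O(e^{-x^2/5}),\qquad c_\pm(-\infty)=0,\tag{21}$$

with the same restriction on signs. To find the constants, multiply the first of Eqs. (16) by $2\dot u'$ and integrate from $x=0$. With $\sigma=\ln(D_+D_-)$, this gives

$$(\dot u')^2+\nu\dot u^2-\dot R^2+\tfrac12(x\dot R+\dot\sigma)=0.\tag{22}$$

For $\beta=2,4$, let $x\to\infty$. Equation (16) yields $\nu\dot u\to0$, and Eq. (22) then yields $\dot c_++\dot c_-=2\dot p^2$. For $\beta=4$, the limit $\dot u\to0$ also forces $c_+=c_-$.

For $\beta=1$, Eqs. (13) imply

$$(e^u)''=-2(\ln D_+)''\,e^u.$$

The coefficient decays as a Gaussian by Eq. (21). Hence $e^u=\alpha x+\gamma$ up to rapidly decreasing terms, where $\alpha,\gamma$ are smooth in $\mu$ and not both zero. Where $\alpha\ne0$, Eq. (16) gives $\dot u\to\frac12$. On any interval where $\alpha=0$, it gives $\dot u\to0$. In both cases $x\dot u'\to0$ and $\dot u^2-\dot u/2\to0$. Inserting $\sigma=2\ln D_++u$ into Eq. (22) gives $\dot c_+=\dot p^2$ on a dense set of $\mu$, and by continuity everywhere. We have proved:

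**Theorem 3.** *For each $\mu$ and $\beta=1,2,4$, as $s\to\infty$,*

$$P_\beta(s)=\kappa^2e^{\,c-\kappa s}\left[1+O\big(e^{-s^2/(5\rho^2)}\big)\right],\qquad\kappa=\frac dm\,\frac p{\dot p},\qquad c=\frac2m\int_{-\infty}^\mu\dot p(\mu')^2\,d\mu'.\tag{23}$$

## IV. COMPARISON WITH THE PAINLEVÉ VI DISTRIBUTIONS

Weak coupling corresponds to $\mu\to\infty$. Equation (7) gives $p\simeq2\mu^{3/2}/3\pi$, $\dot p\simeq\mu^{1/2}/\pi$, and $\ddot p\simeq\mu^{-1/2}/2\pi$. Equation (9) gives $\mu_0\simeq2\pi db$. At the band center, therefore,

$$\chi\simeq\frac1{2\pi\beta b},\qquad\kappa\chi\longrightarrow\frac13.\tag{24}$$

The first relation agrees in all three classes with the large-bandwidth result for equally spaced sites [7].

To compare the kernels, write

$$K(x)=\int_0^\infty(-\partial_kn)\,\frac{\sin kx}{\pi x}\,dk.$$

Up to errors exponentially small in $\mu$, this is an average over the large root $k$ of $k^2-2\nu\ln k=\mu+\xi$. Here $\xi$ is a standard logistic variable, restricted to $|\xi|<\mu/2$.

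Let $k_F$ be the root at $\xi=0$, and set $\tau=1/(2k_F^2-2\nu)$. Then $k/k_F=1+\tau\xi+\cdots$, where the coefficient of $\xi^j$ is $O(\tau^j)$. Because $\xi$ is symmetric, $k/(\pi\dot p)$ has mean 1, variance $\pi^2\tau^2/3+O(\tau^4)$, and third and fourth central moments $O(\tau^4)$. Moreover $\ddot p/\dot p=\tau+O(\tau^3)$.

The kernel (1) is exactly the same kind of average, with $k/\pi=1+a\xi/\pi^2$. Taylor's formula therefore gives

$$\dot p^{-1}K(s/\dot p)=K_a(s)+O(a^4),\qquad a=\pi^2\ddot p/\dot p,\tag{25}$$

locally uniformly in complex $s$. By Eq. (12), our LSDFs equal the Painlevé VI expressions of Ref. [2] up to $O(a^4)$ for bounded $s$. (For $\beta=1$ the parameter called $a$ there is twice ours.) This derives the $a^2$ corrections of Ref. [2], for all three classes, from a band ensemble.

The agreement does not extend to the tail. Reference [2] finds $\kappa\chi\simeq\frac12$ for small $a$, whereas Eq. (24) gives $\frac13$. Thus $\chi$ alone does not determine the decay rate, even at weak coupling.

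Strong coupling corresponds to $\mu\to-\infty$. Then $p\simeq e^{\mu/2}$ for $\beta=1$ and $p\simeq\text{const}\times e^\mu$ for $\beta=2,4$, so $\kappa$ and $\chi$ tend to 1. Equations (19) and (20) give

$$E_\beta(s/\rho)=e^{-\kappa s}\,[1+O(e^\mu)]$$

uniformly in $s$, which is the Poisson limit. By continuity $\chi$ takes every value in $(0,1)$. This includes the values near $\frac12$ relevant to four dimensions, which Ref. [2] places outside its range of validity.

Our theorems concern the levels of the ensembles (2). We have not proved multifractality of their eigenvectors, nor compared the LSDFs with numerical data for Anderson Hamiltonians. We also do not claim that their statistics at finite $b$ coincide with those for equally spaced sites or for log-squared potentials.

## APPENDIX: PROOF OF THEOREM 1

We first sum over the matrix size at fixed $\omega$, then take the local limit, and finally return to fixed size.

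### 1. Generating function

For a bounded function $\varphi$ define

$$C[\varphi]=Q^{1/2}\varphi\epsilon\varphi Q^{1/2},\qquad Q^{1/2}\varphi Q^{1/2},\qquad\tfrac12Q^{1/2}(\varphi\partial+\partial\varphi)Q^{1/2}$$

for $\beta=1,2,4$ respectively, and put $C=C[1]$. The matrix elements in the eigenbasis of $Q$ decay geometrically. For $\beta=1,4$ these matrices are antisymmetric.

Expand the determinants in Eq. (6) by the Cauchy-Binet formula and apply de Bruijn's formulas [18] in both $x$ and $y$. The average of $\prod\varphi(x_i)$ is then proportional to the sum of $\operatorname{Pf}C_\Lambda\operatorname{Pf}C[\varphi]_\Lambda$ over index sets $\Lambda$ of size $dN$. For antisymmetric matrices [18],

$$\Big(\sum_\Lambda\zeta^{|\Lambda|/2}\operatorname{Pf}\mathsf A_\Lambda\operatorname{Pf}\mathsf B_\Lambda\Big)^2=\det(1+\zeta\mathsf A^T\mathsf B).$$

For $\beta=2$ we use the ordinary Fredholm expansion. In all cases, with $N'=dN/m$,

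$$\Big\langle\prod_i\varphi(x_i)\Big\rangle=\frac{[\zeta^{N'}]\,\Xi_\zeta[\varphi]}{[\zeta^{N'}]\,\Xi_\zeta[1]},\qquad\Xi_\zeta[\varphi]^m=\det(1+\zeta C^*C[\varphi]),\tag{A1}$$

where $\Xi_\zeta$ is entire in $\zeta$ and $[\zeta^{N'}]$ extracts a coefficient. Moreover $\Xi_\zeta[1]=\prod_j(1+\zeta l_j)$. The $l_j\ge0$ are the eigenvalues of $C^*C$, with each degenerate pair counted once when $m=2$.

Shift the origin to $\eta/\omega$, and let $G_\zeta=\Xi_\zeta[1-f]/\Xi_\zeta[1]$. For $\zeta>0$ this is the generating functional of an ensemble of random size. Put

$$\Gamma=\zeta C^*(1+\zeta C^*C)^{-1}.$$

Let $Tv$ be the restriction to $J$ of $Q^{1/2}v$ for $\beta=2,4$, and of $\epsilon Q^{1/2}v$ for $\beta=1$. Then

$$\big(v,(C-C[1-f])v'\big)=B_f(Tv,Tv').$$

Cyclicity of the determinant gives

$$G_\zeta^m=\det(1-\mathcal K_f^\omega),\tag{A2}$$

where $\mathcal K_f^\omega$ is defined as in Eq. (8), with $A$ replaced by the kernel $A^\omega$ of $T\Gamma T^T$. The embedding $H^3(J)\subset H^1(J)$ is trace class, so $\|\mathcal K^\omega_f\|_1\le\text{const}\,\|A^\omega\|_{C^4(J^2)}$. The same estimate applies to differences of kernels.

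### 2. Local limit

In the shifted coordinate the oscillator potential is $(\eta+\omega x)^2$. As $\omega\to0$, Mehler's formula shows that $Q^{1/2}$ converges on Schwartz functions to the Fourier multiplier $e^{-(k^2+\eta^2)/4}$.

Let $C_0$ be the multiplier $(ik)^\nu e^{-(k^2+\eta^2)/2}$. We claim that $Cv\to C_0v$ in $L^2$ whenever $\hat v\in C_c^\infty(\mathbb R\setminus\{0\})$. For $\beta=2,4$ this is immediate. For $\beta=1$, write $v=v_1'$ with $v_1$ Schwartz, and use

$$Q^{1/2}\partial=\left[\cosh\tfrac\omega2\,\partial+\sinh\tfrac\omega2\,(\eta+\omega x)\right]Q^{1/2}.$$

It follows that $Cv-\cosh(\omega/2)Qv_1$ is $Q^{1/2}$ applied to a function of supremum norm $O(\omega)$. Since $Q^{1/2}$ has a positive kernel and $\|Q^{1/2}1\|_2=O(\omega^{-1/2})$, this remainder vanishes.

These $v$ form a core for $C_0$, so the self-adjoint operators $i^\nu C$ converge in the strong resolvent sense. Bounded continuous functions of them then converge strongly ([19], Theorems VIII.25 and VIII.20). This applies to $\Gamma$ and $\Gamma C$ for $\zeta\notin\mathbb R_-$. The spectral theorem also gives

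$$\|\Gamma\|+\|\Gamma C\|\le\frac{|\zeta|^{3/2}+|\zeta|}{\operatorname{dist}(\zeta,\mathbb R_-)}.\tag{A3}$$

For $\beta=2,4$ we have $A^\omega(x,y)=(g_x,\Gamma g_y)$, with $g_x=Q^{1/2}\delta_x$. These Gaussians converge in $L^2$ with all $x$ derivatives. For $\zeta>0$, the limit of $A^\omega$ has symbol $n$ or $n/ik$ respectively, with $e^\mu=\zeta e^{-\eta^2}$, in agreement with Eq. (8).

For $\beta=1$, $g_x$ is replaced by $Q^{1/2}\epsilon\delta_x$, whose norm diverges. Choose $v_0\propto e^{-x^2}$ with $\int Q^{1/2}v_0=1$, and write

$$Q^{1/2}\epsilon\delta_x=Cv_0+e_x,\qquad e_x=Q^{1/2}\epsilon(\delta_x-Q^{1/2}v_0).$$

The measure in parentheses has total mass zero and Gaussian tails. Hence $e_x$ converges in $L^2$ with all $x$ derivatives. By antisymmetry $(Cv_0,\Gamma Cv_0)=0$, so

$$A^\omega(x,y)=(e_x,\Gamma e_y)+(e_x-e_y,\Gamma Cv_0).$$

Let $\psi(k)$ be the Fourier transform of $\lim Q^{1/2}v_0$. It is even, and $\psi(0)=1$. The last expression converges to

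$$-\int\frac{n(k)}{ik}\left[e^{ik(x-y)}-\psi(k)^2\right]\frac{dk}{2\pi}=-I(x-y).$$

Thus $A^\omega\to A$ with all derivatives in every class. The argument allows $\eta$ and $\zeta$ to vary along convergent sequences. For $\zeta>0$ and $0\le f\le1$, we conclude that $G_\zeta$ tends to the right side of Eq. (10).

For complex $f$ and $\zeta$ in bounded sets, Eqs. (A2) and (A3) give the uniform bound

$$|G_\zeta|\le\exp\left[\text{const}/\operatorname{dist}(\zeta,\mathbb R_-)\right].\tag{A4}$$

### 3. Mean size

The level density of the random-size ensemble is the diagonal value of $-\partial_xA^\omega$, $A^\omega$, or $\frac12\partial_xA^\omega$ for $\beta=1,2,4$. At the position $\eta/\omega$ it tends to $\rho(\ln\zeta-\eta^2)$, locally uniformly in $\eta$. We now bound the contribution of large $|\eta|$, using the unshifted coordinate.

For $\beta=2,4$, the density is at most $\|\Gamma\|\,\|g_x\|\,\|\partial_x^\nu g_x\|$. By Mehler's formula this is bounded by a fixed Gaussian in $\omega x$.

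For $\beta=1$, write $Q(x,y)=w(x)q(x,y)$. Here $w\le e^{-\omega\tanh\omega\,x^2/2}$, and $q$ is a Gaussian probability density centered at $x/\cosh\omega$. By the Karlin-McGregor formula [20], the weight of a configuration is $\prod_i\frac12\sqrt\zeta\,w(x_i)$ times a probability that independent Brownian motions do not meet. Removing two particles cannot decrease that probability. The number $N_\Omega$ of levels in a set $\Omega$ therefore satisfies

$$\langle N_\Omega(N_\Omega-1)\rangle\le\frac\zeta4\Big(\int_\Omega w\Big)^2,\qquad\text{and so}\qquad\langle N_\Omega\rangle\le1+\frac{\sqrt\zeta}2\int_\Omega w.$$

In all three cases it follows that

$$\omega\langle N\rangle_\zeta\longrightarrow\int\rho(\ln\zeta-y^2)\,dy.\tag{A5}$$

The right side increases strictly from $0$ to $\infty$ with $\zeta$. Choose $\zeta_N$ so that the mean size is $N$. Then $\zeta_N\to e^{\mu_0}$ by Eq. (9).

Put $p_j=\zeta_Nl_j/(1+\zeta_Nl_j)$, so that $\sum p_j=N'$, and let $V=\sum p_j(1-p_j)$. Doubling $\zeta_N$ increases $p_j$ by at most $p_j(1-p_j)$. Equation (A5) therefore implies $V\ge c_1N$ for some $c_1>0$ and all large $N$.

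### 4. Fixed size

Let $\Theta(z)=\prod_j(1-p_j+p_jz)$. By Eq. (A1), the left side of Eq. (10) is

$$\frac{\int_{-\pi}^\pi e^{-iN'\theta}\,\Theta(e^{i\theta})\,G_{\zeta_Ne^{i\theta}}\,d\theta}{\int_{-\pi}^\pi e^{-iN'\theta}\,\Theta(e^{i\theta})\,d\theta}.\tag{A6}$$

We use the identity

$$|1-p_j+p_jz|^2=(1-p_j+p_j|z|)^2-2p_j(1-p_j)|z|(1-\cos\arg z).$$

It gives $|\Theta(e^{i\theta})|\le e^{-V(1-\cos\theta)}$. It also gives $|\Theta(z)|\le e^{-c_2N}$, with $c_2>0$, in a fixed neighborhood of $z=-1$.

The bound (A4) degenerates near $z=-1$, where it reads $|G|\le e^{c_3/|\operatorname{Im}z|}$. However, $\Theta G$ is entire. Take a small square with opposite vertices $z_\pm=-1\pm\delta$, and consider

$$\Theta(z)\,G_{\zeta_Nz}\,\exp\left(-\frac{2c_3}{z-z_-}-\frac{2c_3}{z_+-z}\right).$$

Its modulus on the boundary of the square is at most $e^{-c_2N}$. By the maximum principle, $\Theta G=O(e^{-c_2N})$ near $-1$, so that arc is negligible in Eq. (A6).

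On the rest of the circle $G$ is uniformly bounded. Near $z=1$ it is also analytic, and hence equicontinuous. Set $\theta=t/\sqrt V$. The central limit theorem for Bernoulli sums gives $e^{-iN'\theta}\Theta(e^{i\theta})\to e^{-t^2/2}$. By dominated convergence, the ratio (A6) equals $G_{\zeta_N}+o(1)$. This proves Eq. (10).

The same estimates bound the ratio (A6) uniformly for complex $f$ in bounded sets. Vitali's theorem then gives convergence of all factorial moments. Bounded first moments give tightness, and Eq. (10) identifies the limit. It is stationary because Eq. (8) is translation invariant. ∎
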